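\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{void}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\def\IBr{{\rm IBr}}
\def\Alp{{\rm Alp}}
\def\Ind{{\rm Ind}}
\def\br{{\rm br}}
\def\Aut{{\rm Aut}}
\def\Out{{\rm Out}}
\def\End{{\rm End}}
\def\Hom{{\rm Hom}}
\def\Tr{{\rm Tr}}
\def\GL{{\rm GL}}
\def\F{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\cS{\mathcal{S}}
\def\cD{\mathcal{D}}

\title{Alperin weight bijections and dimensions of simple modules\\
for blocks of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
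Huang and Li conjectured that the simple modules of a $p$-block can be matched with its weights by a bijection which does not increase dimensions. We prove this for all blocks whose defect groups have sectional rank at most $r$, as soon as $p$ exceeds an explicit bound depending only on $r$. We also prove it for abelian defect groups of rank at most two at all primes, and for metacyclic defect groups at all odd primes. These hypotheses are needed only modulo the $p$-solvable radical. The equality of the numbers of simple modules and weights is taken from a recent preprint of OpenAI. The main new tool is an isometry theorem for modules on which a defect group acts with small Jordan blocks.
\end{abstract}

\section{Introduction}\label{s1}

We fix a prime $p$ and an algebraic closure $k$ of $\F_p$. All modules are finite dimensional. Let $G$ be a finite group and $b$ a central idempotent of $kG$. We write $\IBr(G,b)$ for the set of simple $kGb$-modules up to isomorphism. A {\it $b$-weight} is a pair $(Q,S)$, where $Q$ is a $p$-subgroup of $G$ and $S$ is a projective simple $k[N_G(Q)/Q]$-module on which $\br_Q(b)$ acts as the identity. Here $\br_Q$ is the Brauer homomorphism. The {\it dimension} of the weight is $\dim_k(S)$. Let $\Alp(G,b)$ be the set of $G$-conjugacy classes of $b$-weights. Alperin \cite{Alp} conjectured that
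\begin{equation}\label{eq:AWC}
|\IBr(G,b)|=|\Alp(G,b)|.
\end{equation}
A proof of (\ref{eq:AWC}) for all blocks of all finite groups is given in a recent preprint of OpenAI \cite[Theorem 1.1]{OAI}. That result is numerical and does not provide a preferred bijection.

Giannelli \cite{G} proposed adding an inequality between character degrees to the McKay conjecture; see \cite{HMN,Lin25} for work on this problem. Huang and Li formulated the counterpart for weights.

\begin{conjecture}[{\cite[Conjecture 1.2]{HL}}]\label{conj}
For every block $b$ of $kG$ there is a bijection
$$\Omega:\IBr(G,b)\to\Alp(G,b)$$
with $\dim_k(\Omega(V))\leq\dim_k(V)$ for all $V\in\IBr(G,b)$.
\end{conjecture}

They proved it when the defect groups are cyclic or Klein four, when $b$ is inertial, and when $G$ is $p$-solvable \cite[Theorems 1.3--1.5]{HL}. We know of no other work on Conjecture \ref{conj}. Our main result settles it, for each given rank, at all but finitely many primes.

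A $p$-group has {\it sectional rank} at most $r$ if each of its subgroups can be generated by $r$ elements. Let $J(r)$ be Jordan's constant, the least integer such that every finite subgroup of $\GL_r(\mathbb{C})$ has an abelian normal subgroup of index at most $J(r)$. Its values are known \cite{Col}: for instance $J(2)=60$, $J(3)=360$, and $J(r)=(r+1)!$ for $r\geq71$.

\begin{theorem}\label{theo:main}
Let $b$ be a block of $kG$ with a defect group $D$, and let $O$ be a normal $p$-solvable subgroup of $G$. Conjecture \ref{conj} holds for $b$ in each of the following cases:
\begin{enumerate}[{\rm (i)}]
\item $DO/O$ is abelian of rank at most $2$, or $p$ is odd and $DO/O$ is metacyclic;
\item $DO/O$ has sectional rank at most $r$, where $r\geq2$ and $p>2J(r)$.
\end{enumerate}
\end{theorem}

In particular, for $d\geq2$ the conjecture holds for every block of defect at most $d$ once $p>2J(d)$. Taking $O=1$ and $O=G$ in (i) recovers the dimension inequalities of \cite[Theorem 1.3]{HL} and \cite[Theorem 1.5]{HL}, respectively. We do not extend the equivariance and codegree statements of those two theorems, and the conjecture remains open in general when $p$ is small compared with the rank.

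We deduce Theorem \ref{theo:main} from a result on controlled blocks. Let $(D,e)$ be a maximal $b$-Brauer pair, $\cF$ the associated fusion system on $D$, $N=N_G(D,e)$, and $E=N/DC_G(D)$ the inertial quotient. The block $b$ is {\it controlled} if every morphism of $\cF$ extends to an element of $\Aut_\cF(D)$. This is always so if $D$ is abelian. For a controlled block, $\Alp(G,b)$ can be identified with $\IBr(N_G(D),c)$, where $c$ is the Brauer correspondent of $b$.

\begin{theorem}\label{theo:controlled}
Let $b$ be a controlled block of $kG$, and let $d_{\min}$ and $d_{\max}$ be the smallest and largest dimensions of simple $kN_G(D)c$-modules. Conjecture \ref{conj} holds for $b$ in each of the following cases:
\begin{enumerate}[{\rm (i)}]
\item $d_{\max}\leq(\lfloor p/2\rfloor+1)\,d_{\min}$;
\item $E$ has an abelian subgroup of index at most $\lfloor p/2\rfloor+1$;
\item $D$ can be generated by two elements.
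\end{enumerate}
\end{theorem}

For cyclic and Klein four defect groups one has $d_{\min}=d_{\max}$, and then every bijection satisfies the inequality \cite[Lemmas 3.1 and 3.2]{HL}. In general one has to show that $b$ does not have too many simple modules of small dimension. Let $i\in(kGb)^D$ be a source idempotent. We call a $kGb$-module $V$ {\it short} if
$$(u-1)^{\lfloor p/2\rfloor}\,iV=0\quad\text{for all }u\in D.$$
Let $f\in(kGb)^N$ be a primitive idempotent with $\br_D(f)=e$, and let $\langle-,-\rangle$ denote the scalar product of Brauer characters.

\begin{theorem}\label{theo:isometry}
Let $b$ be a controlled block of $kG$. For any two short $kGb$-modules $V$ and $V'$ we have
$$\langle V,V'\rangle_G=\langle fV,fV'\rangle_N.$$
Consequently, as $V$ runs over the short members of $\IBr(G,b)$, the Brauer characters of the $kN$-modules $fV$ are linearly independent.
\end{theorem}

Since \cite{OAI} is a preprint, we point out where it enters. We use (\ref{eq:AWC}) only for controlled blocks, and only in the last step of the proof of Theorem \ref{theo:controlled}. Theorem \ref{theo:main} depends on it through that step, while Theorem \ref{theo:isometry} and Proposition \ref{prop:count} do not depend on it. The classification of finite simple groups is needed only for Theorem \ref{theo:main}~(ii).

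Several ingredients come from earlier work. Exploiting Jordan blocks of size below $p/2$ goes back to Feit and Thompson \cite{FT}. Comparing dimensions by means of source idempotents is the method of \cite{Lin25} and \cite{HL}. Our reduction along normal subgroups follows the pattern of \cite{NT,Spa}, keeping track of degrees as \cite{HMN} does for the McKay conjecture.

Section \ref{s2} collects notation and known facts, and Section \ref{s3} gives a vanishing criterion for scalar products with $p$-permutation modules. We then prove Theorem \ref{theo:isometry} in Section \ref{s4}, Theorem \ref{theo:controlled} in Section \ref{s5}, and Theorem \ref{theo:main} in Section \ref{s6}.

\section{Brauer characters, Brauer quotients and weights}\label{s2}

Our general references are \cite{Lin18} for blocks, \cite{AKO} for fusion systems, and \cite{Bro} for $p$-permutation modules.

\begin{void}\label{void:scalar}
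\textbf{The scalar product.} Let $\varphi_U$ be the Brauer character of a $kG$-module $U$, and $G_{p'}$ the set of $p'$-elements of $G$. We put
$$\langle U,U'\rangle_G=\frac1{|G|}\sum_{s\in G_{p'}}\overline{\varphi_U(s)}\,\varphi_{U'}(s).$$
This extends to a positive definite Hermitian form on class functions on $G_{p'}$. It equals $\dim_k\Hom_{kG}(U,U')$ if $U$ or $U'$ is projective. The projective $kGb$-modules span the rational Grothendieck group of $kGb$, because the Cartan matrix is nonsingular.
\end{void}

\begin{void}\label{void:negligible}
\textbf{Negligible modules.} Let $T$ be a $p$-subgroup of $G$ and $U$ a $kG$-module. We write $U(T)$ for the Brauer quotient and $\br_T:U^T\to U(T)$ for the canonical map. Its kernel is spanned by the {\it proper traces} $\Tr_{T'}^T(v)$, where $T'<T$ and $v\in U^{T'}$.

We call $U$ {\it $T$-negligible} if its restriction to $T$ has no indecomposable summand with vertex $T$. Equivalently, the identity of $U$ is a sum of proper traces in $\End_k(U)^T$. This property passes to tensor products with arbitrary modules. If $Y$ is a $p$-permutation module, then its restriction to $N_G(T)$ is the direct sum of $Y(T)$ and a $T$-negligible module, and $Y(R)(T/R)\cong Y(T)$ for $R\unlhd T$.

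Suppose that $U$ is a $kT$-module annihilated by $(u-1)^{p-1}=1+u+\dots+u^{p-1}$ for every $u\in T$. Then:
\begin{enumerate}[{\rm (i)}]
\item all proper traces in $U^T$ are zero;
\item no nonzero direct summand of $U$ is $T$-negligible.
\end{enumerate}
Indeed, let $T'$ be maximal in $T$ and $u\in T\setminus T'$. The element $(u-1)^{p-1}$ acts on $U^{T'}$ as $\Tr_{T'}^T$, which gives (i). It does not annihilate any nonzero module induced from $T'$. By Green's indecomposability theorem, an indecomposable $T$-negligible $kT$-module is induced from a maximal subgroup, and (ii) follows.
\end{void}

\begin{void}\label{void:weights}
\textbf{Weights.} Sending an indecomposable $p$-permutation module $Y$ with vertex $Q$ to $(Q,Y(Q))$ identifies $\Alp(G,b)$ with the set of isomorphism classes of those $Y$ for which $Y(Q)$ is simple and $bY=Y$. We call these the {\it weight modules} of $b$.

Let $b$ be a block. The subgroup of a $b$-weight is conjugate to an $\cF$-centric subgroup $Q$ of $D$ which is $\cF$-radical, that is, $O_p(\Out_\cF(Q))=1$; see \cite[\S IV.5]{AKO}. The $b$-weights with subgroup $D$ are given by the simple $kN_G(D)c$-modules. In particular, a defect group is always the subgroup of a weight.
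\end{void}

\begin{void}\label{void:controlled}
\textbf{Controlled blocks.} For $Q\leq D$ let $(Q,e_Q)$ be the Brauer pair contained in $(D,e)$. If $b$ is controlled, then:
\begin{enumerate}[{\rm (i)}]
\item $\Aut_\cF(Q)$ has a normal Sylow $p$-subgroup, being a section of $\Aut_\cF(D)$;
\item if $C_D(Q)\leq Q$, then $Q$ is $\cF$-centric, so $kC_G(Q)e_Q$ has defect group $Z(Q)$ and a unique simple module.
\end{enumerate}
By (i), $D$ is the only $\cF$-centric $\cF$-radical subgroup, so $\Alp(G,b)=\IBr(N_G(D),c)$. Conversely, if $D$ is the only such subgroup, then $b$ is controlled by Alperin's fusion theorem.
\end{void}

\begin{void}\label{void:FP}
\textbf{The idempotent $f$.} In a primitive decomposition of $be$ in $(kGb)^N$, exactly one idempotent $f$ has $\br_D(f)\neq0$, and then $\br_D(f)=e$. We use this $f$, so that $fe=ef=f$; all other choices are conjugate to it in $(kGb)^N$. Let $j$ be a primitive idempotent of $kC_G(D)e$. Then $j$ is a source idempotent of the block $e$ of $kN$, and $jkNj\cong k_\alpha(D\rtimes E)$ as interior $D$-algebras, for some $\alpha\in H^2(E;k^\times)$ \cite[Theorem 6.14.1]{Lin18}. By a theorem of Fan and Puig \cite{FP} (see also \cite[Theorem 6.15.1]{Lin18} and \cite[\S2]{Lin25}),
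$$i=jf$$
is a source idempotent of $b$. For $Q\leq D$ we have $\br_Q(i)\in kC_G(Q)e_Q$. Shortness does not depend on the choice of a source idempotent, and we always use this one.
\end{void}

\section{On $p$-permutation modules and a vanishing criterion}\label{s3}

Let $K$ be a finite group and $W$ a $kK$-module. A {\it pair} in $K$ is a couple $(T,s)$, where $T$ is a $p$-subgroup of $K$ and $s\in N_K(T)_{p'}$. Let $\mu_s$ be the M\"obius function of the poset of $s$-stable subgroups of $T$, and set
$$\lambda_W(T,s)=\sum_{T'}\mu_s(T',T)\,|C_{T'}(s)|\,\varphi_{W^{T'}}(s),$$
where $T'$ runs over this poset. Thus $\lambda_W(1,s)=\varphi_W(s)$. The next lemma is a numerical form of the decomposition of $1$ into idempotents of the $p$-permutation ring; compare \cite{BT}.

\begin{lemma}\label{lem:lambda}
With the notation above, the following hold.
\begin{enumerate}[{\rm (i)}]
\item $|K|\dim_k(W^K)=\sum_{(T,s)}\lambda_W(T,s)$, the sum being over all pairs in $K$.
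\item If $W$ is $T$-negligible, then $\lambda_W(T,s)=0$.
\item If $Y$ is a $p$-permutation $kK$-module and $Z$ is any $kK$-module, then
$$\lambda_{\Hom_k(Y,Z)}(T,s)=\overline{\varphi_{Y(T)}(s)}\,\lambda_Z(T,s).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $H\leq K$ put $a_W(H)=|H|\dim_k(W^H)$, and define $w_W$ by $a_W(H)=\sum_{L\leq H}w_W(L)$. If $W=\Ind_{K_0}^K(W_0)$, then Mackey's formula gives
$$a_W(H)=\sum_{g\in[K/K_0]}a_{{}^gW_0}(H\cap{}^gK_0).$$
Hence in this case $w_W(L)=0$ unless $L$ lies in a conjugate of $K_0$. By Conlon's induction theorem \cite[\S5.6]{Ben}, every $kK$-module is, in the Green ring, a rational linear combination of modules induced from subgroups of the form $T\langle s\rangle$. These subgroups form a family closed under taking subgroups, so for every $W$ the function $w_W$ vanishes outside this family.

Let $H$ belong to the family and let $P$ be its Sylow $p$-subgroup. For $s\in H_{p'}$, the $p'$-elements of $Ps$ are the $|P:C_P(s)|$ conjugates of $s$ under $P$. Therefore
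$$\sum_{(T,s)\text{ in }H}\lambda_W(T,s)=\sum_{s\in H_{p'}}|C_P(s)|\,\varphi_{W^P}(s)=|P|\sum_{\bar s\in H/P}\varphi_{W^P}(\bar s)=a_W(H).$$
M\"obius inversion yields
\begin{equation}\label{eq:w}
w_W(H)=\sum_{T\langle s\rangle=H}\lambda_W(T,s),
\end{equation}
and summing over $H$ proves (i).

(ii) We may assume that $K=T\langle s\rangle$ and that $W$ is indecomposable. We claim that $W$ is induced from a proper subgroup. It is a summand of $\Ind_T^K(W_0)$ for some indecomposable summand $W_0$ of its restriction to $T$. If $W_0$ is not $s$-stable, then $W$ is induced from the inertia group of $W_0$, by Clifford theory. Otherwise $s$ permutes the vertex-source pairs of $W_0$. These form one $T$-orbit, so by Glauberman's lemma $s$ fixes one of them, say $(T',W')$, and $T'<T$. Since $\langle s\rangle$ is a cyclic $p'$-group, $\Ind_{T'}^{T'\langle s\rangle}(W')$ is a direct sum of extensions of $W'$. Each of these induces to an indecomposable $kK$-module, because the restriction of that module to $T$ is $\Ind_{T'}^T(W')$, which is indecomposable by Green's theorem. One of the induced modules is $W$, proving the claim.

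Let $\chi$ be a one-dimensional $kK$-module. Then $W\otimes_k\chi$ is also induced from a proper subgroup, so $w_{W\otimes\chi}(K)=0$. By (\ref{eq:w}), $\sum_t\varphi_\chi(t)\lambda_W(T,t)=0$, where $t$ runs over the $p'$-elements with $T\langle t\rangle=K$. By the orthogonality relations for $K/T$, the sum of $\lambda_W(T,t)$ over the $p'$-elements $t\in Ts$ is zero. All of these are conjugate to $s$, so $\lambda_W(T,s)=0$.

(iii) By (ii) and \ref{void:negligible}, after restricting to $T\langle s\rangle$ we may replace $Y$ by $Y(T)$. Then $\Hom_k(Y(T),Z)^{T'}=\Hom_k(Y(T),Z^{T'})$ for all $T'\leq T$, and the formula follows.
\end{proof}

\begin{lemma}\label{lem:support}
Let $T$ be a normal $p$-subgroup of $K$, let $C$ be a normal subgroup of $K$ centralising $T$, and let $\cS$ be a $K$-stable set of isomorphism classes of simple $kC$-modules. Let $Z$ be a $kK$-module such that $xZ$ is $T$-negligible whenever $x$ is a primitive idempotent of $kC$ annihilating all members of $\cS$. Then the class function
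$$m(s)=\lambda_Z(T,s)/|C_T(s)|\qquad(s\in K_{p'})$$
is a linear combination of Brauer characters of simple $kK$-modules lying over $\cS$.
\end{lemma}

\begin{proof}
Let $\psi$ be a class function on the $p'$-elements of a subgroup containing $C$. Expand it in irreducible Brauer characters, and let $\psi^\circ$ be the sum of the terms not lying over $\cS$. The map $\psi\mapsto\psi^\circ$ commutes with restriction to subgroups containing $C$, and with multiplication by linear Brauer characters trivial on $C$. Fix $s\in K_{p'}$. We must show that $m^\circ(s)=0$.

Every element of $Cs$ acts on $T$ in the same way as $s$. So on the $p'$-elements of $Cs$ we have
$$m=\sum_{T'}a_{T'}\varphi_{Z^{T'}},\qquad a_{T'}=\mu_s(T',T)/|C_T(s):C_{T'}(s)|,$$
where $T'$ runs over the $s$-stable subgroups of $T$, and each $Z^{T'}$ is a $k[C\langle s\rangle]$-module. The characteristic function of $Cs$ is a linear combination of linear characters of the cyclic $p'$-group $C\langle s\rangle/C$. Hence
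\begin{equation}\label{eq:m}
m^\circ(s)=\sum_{T'}a_{T'}\varphi^\circ_{Z^{T'}}(s).
\end{equation}

For each $s$-stable simple $kC$-module $S\notin\cS$, choose an extension $\widetilde S$ to $C\langle s\rangle$. As $s$ acts semisimply on $\widetilde S$, it commutes with an idempotent of rank one in $\End_k(S)$. Taking $\langle s\rangle$-fixed points is exact, so this idempotent lifts to a primitive idempotent $x_S$ of $kC$ commuting with $s$. Put $c_S=\varphi_{\widetilde S}(s)/\varphi_{x_S\widetilde S}(s)$; the denominator is a root of unity. For every $k[C\langle s\rangle]$-module $U$ we have
\begin{equation}\label{eq:x}
\varphi_U^\circ(s)=\sum_Sc_S\,\varphi_{x_SU}(s).
\end{equation}
It suffices to check this for simple $U$. If $U$ lies over $\cS$, or over a simple module which is not $s$-stable, both sides vanish. Otherwise $U\cong\widetilde S\otimes_k\chi$ with $\chi$ one-dimensional and trivial on $C$, and both sides equal $\varphi_{\widetilde S}(s)\varphi_\chi(s)$.

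Since $x_S$ commutes with $T\langle s\rangle$, (\ref{eq:m}) and (\ref{eq:x}) give
$$m^\circ(s)=\sum_Sc_S\,\lambda_{x_SZ}(T,s)/|C_T(s)|.$$
This is zero by Lemma \ref{lem:lambda}~(ii), applied to the group $T\langle s\rangle$.
\end{proof}

Let $\Gamma$ be a finite group, $M$ a $k\Gamma$-module, $R$ a $p$-subgroup of $\Gamma$, and $S$ a simple $kC_\Gamma(R)$-module. The primitive idempotents $\gamma\in(k\Gamma)^R$ with $\br_R(\gamma)S\neq0$ form a single conjugacy class in $(k\Gamma)^R$, a local point in Puig's terminology. We call $S$ {\it $M$-visible} if $\gamma M\neq0$. Equivalently, $S$ is a composition factor of $M$ when both are regarded as $(k\Gamma)^R$-modules. This notion is compatible with $\Gamma$-conjugation. If an idempotent of $(k\Gamma)^R$ annihilates $M$, then its image under $\br_R$ annihilates every $M$-visible simple $kC_\Gamma(R)$-module.

\begin{proposition}\label{prop:vanishing}
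Let $Y$ be a $p$-permutation $k\Gamma$-module and $M$ a $k\Gamma$-module. Suppose that
$$\Hom_{kC_\Gamma(R)}(Y(R),S)=0$$
for every $p$-subgroup $R$ of $\Gamma$ and every $M$-visible simple $kC_\Gamma(R)$-module $S$. Then $\langle Y,M\rangle_\Gamma=0$.
\end{proposition}

\begin{proof}
We prove the following statement by downward induction on $|R|$: if $RC_\Gamma(R)\leq H\leq N_\Gamma(R)$ and $Z$ is a simple $kH$-module lying over an $M$-visible simple $kC_\Gamma(R)$-module, then $\langle Y(R),Z\rangle_{H/R}=0$. For $R=1$ the modules $Z$ are the composition factors of $M$, so this suffices.

The restriction of $Z$ to $C_\Gamma(R)$ is a direct sum of $M$-visible simple modules, so $\Hom_{kH}(Y(R),Z)=0$. Lemma \ref{lem:lambda}~(i) and (iii), applied to $H/R$, give
\begin{equation}\label{eq:sum}
0=\sum_T\ \sum_{s\in(N_H(T)/R)_{p'}}\overline{\varphi_{Y(T)}(s)}\,\lambda_Z(T/R,s),
\end{equation}
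where $T$ runs over the $p$-subgroups of $H$ containing $R$. The term for $T=R$ is $|H/R|\,\langle Y(R),Z\rangle_{H/R}$. We show that the other terms vanish.

Fix $T>R$, and note that $TC_\Gamma(T)\leq N_H(T)$. Let $x$ be a primitive idempotent of $kC_\Gamma(T)$ annihilating all $M$-visible simple $kC_\Gamma(T)$-modules. Lift $x$ to a primitive idempotent $\gamma\in(k\Gamma)^T$. Then $\gamma M=0$, and so $\br_R(\gamma)Z=0$. The element $x-\br_R(\gamma)$ is a linear combination of $T$-orbit sums $\Tr_{C_T(g)}^T(g)$ with $R\leq C_T(g)<T$. Thus $x$ acts on $Z$ as a sum of proper traces for $T/R$, and $xZ$ is $T/R$-negligible.

We may therefore apply Lemma \ref{lem:support} to $N_H(T)/R$ and its normal subgroups $T/R$ and $C_\Gamma(T)R/R$. It shows that $m(s)=\lambda_Z(T/R,s)/|C_{T/R}(s)|$ is a linear combination of Brauer characters of simple $kN_H(T)$-modules lying over $M$-visible simple $kC_\Gamma(T)$-modules. The image of $s$ in $N_H(T)/T$ has exactly $|T/R:C_{T/R}(s)|$ preimages of $p'$-order in $N_H(T)/R$. So the term for $T$ in (\ref{eq:sum}) equals
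$$|N_H(T)/R|\,\langle\varphi_{Y(T)},m\rangle_{N_H(T)/T},$$
which is zero by induction.
\end{proof}

\section{On short modules and proof of Theorem \ref{theo:isometry}}\label{s4}

In this section $b$ is controlled, and $f$, $j$, $i$ are as in \ref{void:FP}. Put $\Gamma=G\times G$, and regard $kG$-$kG$-bimodules as $k\Gamma$-modules. For $Q\leq D$ let $\Delta Q=\{(u,u)\mid u\in Q\}$. Put $P=\Delta D$ and $\iota=i\otimes i^*\in(k\Gamma)^P$, where $*$ is the anti-automorphism of $kG$ inverting the group elements. Then
$$X:=kGi\otimes_{kD}ikG\cong k\Gamma\iota\otimes_{kP}k.$$

\begin{proposition}\label{prop:error}
Let $Y$ be a direct summand of $X$ with $Y(P)=0$. Let $V$ and $V'$ be short $kGb$-modules and $M=\Hom_k(V,V')$. Then $\langle Y,M\rangle_\Gamma=0$.
\end{proposition}

\begin{proof}
We may assume that $M\neq0$. Then $\iota M=\Hom_k(iV,iV')\neq0$. An element of $P$ acts on $\iota M$ as a product $AB$ of commuting operators with $(A-1)^{\lfloor p/2\rfloor}=(B-1)^{\lfloor p/2\rfloor}=0$. As $AB-1=(A-1)B+(B-1)$ and $2\lfloor p/2\rfloor-1\leq p-1$, we get
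\begin{equation}\label{eq:thin}
(u-1)^{p-1}\iota M=0\quad\text{for all }u\in P.
\end{equation}

For $R=\Delta Q\leq P$, the idempotent $\br_R(\iota)$ lies in the block $\varepsilon_R=e_Q\otimes e_Q^*$ of $kC_\Gamma(R)$. By \ref{void:controlled}, the group $N_\Gamma(R,\varepsilon_R)/C_\Gamma(R)\cong\Aut_\cF(Q)$ has a normal Sylow $p$-subgroup, and $\varepsilon_R$ has a unique simple module if $C_P(R)\leq R$.

Let $y\in Y^P$ be the image of $\iota\otimes1$ under a projection $X\to Y$, so that $\iota y=y$. The map $k[\Gamma/P]\to Y$ sending $gP$ to $gy$ is a split surjection. Hence, for every $p$-subgroup $R$ of $\Gamma$,
\begin{equation}\label{eq:span}
Y(R)\text{ is spanned by the elements }\br_R(gy)\text{ with }R\leq{}^gP.
\end{equation}
By Proposition \ref{prop:vanishing}, it suffices to prove the following for every $R$:
\begin{center}
$(\ast_R)$\quad $\Hom_{kC_\Gamma(R)}(Y(R),S)=0$ for every $M$-visible simple $kC_\Gamma(R)$-module $S$.
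\end{center}

\smallskip\noindent{\it Step 1. If $C_P(T)\leq T\leq P$ and $(\ast_T)$ holds, then $\br_T(y)=0$.}

Some idempotent $\gamma$ in a primitive decomposition of $\iota$ in $(k\Gamma)^T$ has $\gamma M\neq0$. By (\ref{eq:thin}) and \ref{void:negligible}~(ii), $\gamma M$ is not $T$-negligible, so $\br_T(\gamma)\neq0$. Hence the unique simple module of $\varepsilon_T$ is $M$-visible. Now $(\ast_T)$ forces $\varepsilon_TY(T)=0$, and $\br_T(y)=\br_T(\iota)\br_T(y)$ lies in this space.

\smallskip\noindent{\it Step 2. The statement $(\ast_R)$ holds for all $R$.}

Suppose that it fails for $R$ and $S$, with $|R|$ as large as possible, and put $C=C_\Gamma(R)$. By (\ref{eq:span}), $\br_R({}^g\iota)S\neq0$ for some $g$ with $R\leq{}^gP$. So the stabiliser of $S$ in $N_\Gamma(R)/C$ has a normal Sylow $p$-subgroup $H/C$. Since $H/C$ is a $p$-group, $S$ extends to $H$, and $H/C$ has a nonzero fixed point on $\Hom_{kC}(Y(R),S)$. This is a nonzero $kH$-homomorphism $\theta:Y(R)\to S$. Using (\ref{eq:span}) again and conjugating $(R,S,\theta)$, we may assume that
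$$R\leq P\quad\text{and}\quad\theta(\br_R(y))\neq0.$$
Then $S$ belongs to $\varepsilon_R$, and $R<P$ because $Y(P)=0$.

Let $T$ be the stabiliser of $S$ in $N_P(R)$. Then $RC_P(R)\leq T\leq H$, and in particular $C_P(T)\leq T$. Also $T>R$. This is clear if $C_P(R)\not\leq R$; otherwise $S$ is the unique simple module of $\varepsilon_R$, and $T=N_P(R)$. So $(\ast_T)$ holds, and Step 1 gives
$$y=\sum_{T'<T}\Tr_{T'}^T(y_{T'})\quad\text{with }y_{T'}\in(\iota Y)^{T'}.$$
As $R\unlhd T$, the map $\br_R$ kills the terms with $R\not\leq T'$ and commutes with the remaining traces. Thus $\theta(\br_R(y))$ is a sum of proper traces in the $kT$-module $\br_R(\iota)S$.

Both $M$ and $S$ are modules for the skew group algebra $\Lambda=(k\Gamma)^R\rtimes T$, where $(k\Gamma)^R$ acts on $S$ through $\br_R$. Since $S$ is $M$-visible, there is a $\Lambda$-composition factor $M'$ of $M$ whose restriction to $(k\Gamma)^R$ has $S$ as a composition factor. This restriction is semisimple by Clifford's theorem, so $\Hom_{(k\Gamma)^R}(S,M')\neq0$. The $p$-group $T$ has a nonzero fixed point on this space, whence $S\cong M'$ as $\Lambda$-modules. It follows that $\br_R(\iota)S$ is a $kT$-subquotient of $\iota M$. By (\ref{eq:thin}) and \ref{void:negligible}~(i), its proper traces vanish. So $\theta(\br_R(y))=0$, a contradiction.
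\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:isometry}]
Consider the bimodule $X'=kGf\otimes_{kN}fkG$. Since $j$ is a source idempotent, $kNe$ is a summand of $kNj\otimes_{kD}jkN$. Tensoring with $kGf$ and $fkG$, and using $i=jf$, we see that $X'$ is a summand of $X$.

On the other hand, $X'$ is a summand of
$$kGe\otimes_{kN}ekG\cong\Ind_{N_G(D)\times N_G(D)}^\Gamma(kN_G(D)c).$$
The bimodules $kGb$ and $kN_G(D)c$ are Green correspondents with vertex $P$. So this induced module is the direct sum of $kGb$ and of modules with vertices of smaller order. The multiplication map $X'\to kG$ sends $f\otimes f$ to $f$, and $\br_D(f)\neq0$, so $X'(P)\neq0$. Therefore
$$X'\cong kGb\oplus Y\quad\text{with }Y(P)=0.$$

For arbitrary $kGb$-modules $V$ and $V'$, with $M=\Hom_k(V,V')$, we have
$$\langle kGb,M\rangle_\Gamma=\langle V,V'\rangle_G\quad\text{and}\quad\langle X',M\rangle_\Gamma=\langle fV,fV'\rangle_N.$$
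Indeed, all four numbers are additive on exact sequences in $V$ and in $V'$, so by \ref{void:scalar} we may assume that $V$ and $V'$ are projective. Then $M$ and $fV$ are projective, and the equalities follow from the adjunctions $\Hom_{k\Gamma}(kGb,M)\cong\Hom_{kG}(V,V')$ and $\Hom_{k\Gamma}(X',M)\cong\Hom_{kN}(fV,fV')$.

If $V$ and $V'$ are short, Proposition \ref{prop:error} now gives $\langle V,V'\rangle_G=\langle fV,fV'\rangle_N$. The Gram matrix of the Brauer characters of the short simple modules is positive definite. It is also the Gram matrix of the functions $\varphi_{fV}$, so these are linearly independent.
\end{proof}

\begin{remark}
The exponent $\lfloor p/2\rfloor$ cannot be raised in general. For $G=A_5$, $p=5$ and the simple module $V$ of dimension $3$, we have $fV=V$, $\langle V,V\rangle_G=2/5$ and $\langle V,V\rangle_N=7/5$. For $G=A_5$ and $p=2$, the two simple modules of dimension $2$ have the same Brauer character on $N=A_4$.
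\end{remark}

\section{On controlled blocks and proof of Theorem \ref{theo:controlled}}\label{s5}

\begin{proposition}\label{prop:count}
Let $b$ be a controlled block satisfying one of the conditions {\rm (i)--(iii)} of Theorem \ref{theo:controlled}. Then for every $n<d_{\max}$,
\begin{equation}\label{eq:count}
|\{V\in\IBr(G,b):\dim_k(V)\leq n\}|\leq|\{U\in\IBr(N_G(D),c):\dim_k(U)\leq n\}|.
\end{equation}
\end{proposition}

\begin{proof}
Let $t=|N_G(D):N|$. Induction is a bijection $\IBr(N,e)\to\IBr(N_G(D),c)$ which multiplies dimensions by $t$. The $t$ conjugates of $e$ under $N_G(D)$ are orthogonal and $ef=f$, so
\begin{equation}\label{eq:dim}
\dim_k(V)\geq t\dim_k(fV)
\end{equation}
for every $kGb$-module $V$. If $\dim_k(V)\leq n$, then $\varphi_{fV}$ therefore lies in the span of the $\varphi_U$ with $U\in\IBr(N,e)$ and $t\dim_k(U)\leq n$. By Theorem \ref{theo:isometry}, it is enough to show that every $kGb$-module of dimension less than $d_{\max}$ is short.

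Let $V$ be a $kGb$-module which is not short. The group $D$ acts trivially on each composition factor of the $kN$-module $fV$, and $iV\subseteq fV$. Hence $fV$ has at least $\lfloor p/2\rfloor+1$ composition factors. By (\ref{eq:dim}), $\dim_k(V)\geq(\lfloor p/2\rfloor+1)d_{\min}$. This settles case (i).

Let $a$ be the dimension of the simple $kC_G(D)e$-module. Every $kNe$-module $U$ has dimension $a\dim_k(jU)$. By \ref{void:FP}, the dimensions of the simple $kN_G(D)c$-modules are thus $ta$ times those of the simple $k_\alpha E$-modules. If $E_0$ is an abelian subgroup of $E$, all simple $k_\alpha E_0$-modules have the same dimension $d_0$. Each simple $k_\alpha E$-module then has dimension between $d_0$ and $|E:E_0|d_0$. So (ii) implies (i).

Assume (iii). The $p'$-group $E$ acts faithfully on $D/\Phi(D)$, so we may regard it as a subgroup of $\GL_2(p)$. Let $Z$ be its subgroup of scalar matrices. By Dickson's theorem, $E/Z$ is cyclic, dihedral, or one of $A_4$, $S_4$, $A_5$. In the first two cases $E$ has an abelian subgroup of index at most $2$, and (ii) holds. In the other cases $p\geq5$, and $p\geq11$ if $E/Z\cong A_5$.

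As $Z$ is cyclic, $k_\alpha Z$ is commutative, and $\Hom(Z,k^\times)$ permutes its simple modules regularly. As $Z$ is central, these modules all have the same stabiliser $E_1$ in $E$. By Clifford theory, each simple $k_\alpha E$-module has dimension $|E:E_1|d$, where $d$ is the degree of an irreducible projective representation of $E_1/Z$. Here $d$ divides $|E_1/Z|$ and $d^2\leq|E_1/Z|$. So $d$ is at most $3$, $4$ or $6$ according as $E/Z$ is $A_4$, $S_4$ or $A_5$. It follows that (i) holds, unless $p=5$, $E_1=E$, $E/Z\cong S_4$, and $d$ takes both values $1$ and $4$.

In this remaining case $\alpha$ is trivial and $d_{\max}=4ta$. Suppose that $V$ is not short and $\dim_k(V)<d_{\max}$. By (\ref{eq:dim}), the $k(D\rtimes E)$-module $iV=jfV$ has dimension at most $3$. It has at least three composition factors, so all of them are one-dimensional. Hence the $p'$-group $[E,E]$ acts trivially on $iV$. A nontrivial element of $[E,E]$ is a $p'$-element of ${\rm SL}_2(5)$, so it does not have $1$ as an eigenvalue. Thus $D=[D,[E,E]]$, and $D$ acts trivially on $iV$. This contradicts the assumption that $V$ is not short.
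\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:controlled}]
By \ref{void:controlled} and (\ref{eq:AWC}), the sets $\IBr(G,b)$ and $\Alp(G,b)=\IBr(N_G(D),c)$ have the same size. Hence (\ref{eq:count}) also holds for $n\geq d_{\max}$, and so for all $n$. List each of the two sets in order of increasing dimension, and match the terms in the same position. By (\ref{eq:count}), this bijection does not increase dimensions.
\end{proof}

\section{On normal subgroups and proof of Theorem \ref{theo:main}}\label{s6}

Let $\cD$ be a class of finite $p$-groups closed under taking sections. Consider the pairs $(G,b)$ such that $DO/O\in\cD$ for some normal $p$-solvable subgroup $O$ of $G$. By a {\it minimal counterexample} we mean such a pair for which Conjecture \ref{conj} fails, with $(|G:Z(G)|,|G|)$ lexicographically minimal. From now on $c$ denotes a block of a normal subgroup.

We call $b$ {\it reduced} if the following conditions hold:
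\begin{enumerate}[{\rm (a)}]
\item $O_p(G)=1$;
\item every block of a normal subgroup of $G$ covered by $b$ is $G$-stable;
\item if $b$ covers a block of defect zero of $K\unlhd G$, then $K\leq Z(G)$.
\end{enumerate}
In that case $O_{p'}(G)$ is central, so $O_{p',p}(G)=O_{p'}(G)$, and the largest normal $p$-solvable subgroup of $G$ is the $p'$-group $Z(G)$. Moreover $b$ lies over a unique block of each component of $G$. This block has positive defect, because the product of the components where it has defect zero is central by (c).

We shall use the following theorem of Dade and Puig \cite{Puig86}; see also \cite{Bil}. Let $M$ be a $kG$-module such that $\End_k(M)$ is a $p$-permutation module, and let $Q$ be a $p$-subgroup with $\End_k(M)(Q)\neq0$. Then there is a $k[N_G(Q)/Q]$-module $M_Q$ such that
\begin{equation}\label{eq:slash}
\End_k(M)(Q)\cong\End_k(M_Q),
\end{equation}
by an isomorphism of $N_G(Q)$-algebras and of interior $C_G(Q)$-algebras.

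\begin{lemma}\label{lem:reduced}
If $(G,b)$ is a minimal counterexample, then $b$ is reduced and $D\in\cD$.
\end{lemma}

\begin{proof}
(a) The group $O_p(G)$ acts trivially on all simple modules and all weight modules. So the simple modules and the weights of $b$ correspond, with their dimensions, to those of the image of $b$ in $k[G/O_p(G)]$. By \ref{void:weights}, the blocks in this image have defect groups conjugate to subgroups of $D/O_p(G)$. Minimality gives $O_p(G)=1$.

(b) Let $b$ cover a block $c$ of $K\unlhd G$ with stabiliser $I<G$, and let $b'$ be the Fong--Reynolds correspondent of $b$ in $kI$. The blocks $b$ and $b'$ have a common defect group, so Conjecture \ref{conj} holds for $b'$. Induction is a Morita equivalence from $kIb'$ to $kGb$. It preserves vertices and sources, and multiplies dimensions of modules by $|G:I|$.

Let $Y$ be an indecomposable $p$-permutation $kIb'$-module with vertex $Q$. The module $\Ind_I^G(Y)(Q)$ is indecomposable, so Mackey's formula gives
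$$\Ind_I^G(Y)(Q)\cong\Ind_{N_I(Q)}^{N_G(Q)}(Y(Q)).$$
The idempotent $\br_Q(c)$ acts as the identity on $Y(Q)$, and is orthogonal to its conjugates under $N_G(Q)\setminus N_I(Q)$. So this module is simple if and only if $Y(Q)$ is. We obtain a bijection $\Alp(I,b')\to\Alp(G,b)$ which multiplies dimensions by $|N_G(Q):N_I(Q)|\leq|G:I|$. Hence Conjecture \ref{conj} holds for $b$, a contradiction.

(c) Let $b$ cover a block $c$ of defect zero of a noncentral subgroup $K\unlhd G$. By (b), $c$ is $G$-stable. Write $kKc\cong\End_k(M)$, with representation $\rho:K\to\GL(M)$. Let
$$\widehat G=\{(g,A)\in G\times\GL(M)\mid\det(A)^{|K|}=1,\ A\rho(x)A^{-1}=\rho({}^gx)\text{ for all }x\in K\}.$$
This is a central extension of $G$ by a cyclic $p'$-group $Z$ of scalars. It acts on $M$ through the second coordinate, and contains $K$ as a normal subgroup via $x\mapsto(x,\rho(x))$. Put $\widetilde G=\widehat G/K$. The preimage of $Z(G)$ is central in $\widehat G$, so $|\widetilde G:Z(\widetilde G)|<|G:Z(G)|$. Let $\tilde c\in kZ$ be the idempotent of the character $\zeta\mapsto\zeta^{-1}$ of $Z$. Then $U\mapsto M\otimes_kU$ is a Morita equivalence from $k\widetilde G\tilde c$ to $kGc$. Let $\tilde b$ correspond to $b$. We identify the $p$-subgroups of $G$ and $G/K$ with their unique lifts to $\widehat G$ and $\widetilde G$.

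If $Q$ is a $p$-subgroup of $G$ with $\br_Q(c)\neq0$, then $Q\cap K=1$. If $L/K$ is a $p$-subgroup of $G/K$, then $c$ is a block of $kL$, and its defect groups are exactly the complements $Q$ of $K$ in $L$ with $\br_Q(c)\neq0$. These are conjugate under $K$. Thus $Q\mapsto\bar Q=QK/K$ induces a bijection from the classes of $p$-subgroups of $G$ with $\br_Q(c)\neq0$ to the classes of $p$-subgroups of $G/K$, and
$$N_G(Q)/QC_K(Q)\cong N_{G/K}(\bar Q)/\bar Q.$$
For such a $Q$, let $M_Q$ be the $kN_{\widehat G}(Q)$-module given by (\ref{eq:slash}). Then $kC_K(Q)\br_Q(c)\cong\End_k(M_Q)$, and $\dim_k(M_Q)\leq\dim_k(M)$. Hence $U\mapsto M_Q\otimes_kU$ is a Morita equivalence from $k[N_{\widetilde G}(\bar Q)/\bar Q]\tilde c$ to $k[N_G(Q)/Q]\br_Q(c)$. This gives a bijection
$$\Alp(\widetilde G,\tilde c)\to\Alp(G,c),\qquad(\bar Q,U)\mapsto(Q,M_Q\otimes_kU).$$

This bijection respects blocks. Indeed, let $Y$ be the weight module of $(\bar Q,U)$, and let $b_1$ be the block of $M\otimes_kY$. We have
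$$\End_k(M\otimes_kY)(Q)\cong\End_k(M_Q\otimes_kU)$$
as interior $C_G(Q)$-algebras, so $\br_Q(b_1)$ acts as the identity on $M_Q\otimes_kU$. In particular, by \ref{void:weights}, a defect group of $\tilde b$ is conjugate to a subgroup of $DK/K$. The preimage of $OK/K$ in $\widetilde G$ is $p$-solvable, so Conjecture \ref{conj} holds for $\tilde b$ by minimality. Passing from $\tilde b$ to $b$ multiplies the dimensions of simple modules by $\dim_k(M)$, and those of weights by at most $\dim_k(M)$. So the conjecture holds for $b$, a contradiction.

Thus $b$ is reduced. Then $O$ is a $p'$-group, and $D\in\cD$.
\end{proof}

We next recall some facts in defining characteristic. Let $p\geq5$, and let $K$ be a central product of quasisimple groups of Lie type in characteristic $p$, with a Sylow $p$-subgroup $U$. Each block of a quasisimple factor has defect zero or full defect. We have $C_K(U)=Z(U)\times Z(K)$, and an automorphism of $K$ centralising $U$ is inner; see \cite[\S\S2.5, 2.6, 3.1]{GLS}. Let $M$ be a simple $kK$-module and $R\unlhd U$ the unipotent radical of a standard parabolic subgroup. Then $M^R$ is a simple $k[N_K(R)/R]$-module \cite{Smi}. There is a unique smallest such $R$ for which $M^R$ is projective, and for this choice
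\begin{equation}\label{eq:Cabanes}
M\mapsto(R,M^R)
\end{equation}
is a block-preserving, $\Aut(K)$-equivariant bijection from $\IBr(K,1)$ to $\Alp(K,1)$. This is due to Cabanes \cite{Cab88a}; see also \cite[\S4]{Cab13}.

\begin{lemma}\label{lem:defining}
If $p\geq5$ and $(G,b)$ is a minimal counterexample, then no component of $G$ is of Lie type in characteristic $p$.
\end{lemma}

\begin{proof}
Suppose that the product $K$ of all such components is nontrivial, and put $C=C_G(K)$. Let $c$ and $c'$ be the blocks of $kK$ and $kC$ covered by $b$. Since $b$ is reduced, they are $G$-stable, and $c$ has a Sylow $p$-subgroup $U$ of $K$ as a defect group. We have $C_G(U)=Z(U)\times C$, so $c'$ is a block of $kC_G(U)$. The blocks of $kG$ occurring in $cc'$ have defect groups containing $U$. Their images under $\br_U$ are therefore nonzero orthogonal central idempotents of $kC_G(U)c'$. So there is only one such block, and $b=cc'$.

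For a $p$-subgroup $R$ of $K$, put $G_R=N_G(R)/R$ and $K_R=N_K(R)/R$. Let $b^R$ be the sum of those blocks of $kG_R$ which occur in the image of $\br_R(b)=\br_R(c)c'$ and cover blocks of defect zero of $K_R$. Note that $b^R=0$ for $R=1$. We construct bijections
$$\IBr(G,b)\to\bigsqcup_R\IBr(G_R,b^R)\quad\text{and}\quad\Alp(G,b)\to\bigsqcup_R\Alp(G_R,b^R),$$
where $R$ runs over representatives of the $G$-classes of $p$-subgroups of $K$. The first will not increase dimensions, and the second will preserve them.

Let $M\in\IBr(K,c)$ have inertia group $I$ in $G$, and let $R$ be as in (\ref{eq:Cabanes}). Since (\ref{eq:Cabanes}) is an equivariant bijection, $I=KN_I(R)$, and $N_I(R)$ is the inertia group of $M^R$ in $N_G(R)$. A projective representation of $I$ associated with $M$ restricts to a projective representation of $N_I(R)$ on $M^R$, with the same cocycle on $I/K\cong N_I(R)/N_K(R)$. By Clifford theory, $V_0\mapsto V_0^R$ is a bijection from the simple $kI$-modules over $M$ to the simple $kN_I(R)$-modules over $M^R$. The idempotent $c'$ is central in $kG$ and lies in $kN_I(R)$. So it acts as the identity on $V_0$ if and only if it does so on $V_0^R$. As $M$ runs over representatives of the $G$-orbits on $\IBr(K,c)$, the maps
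$$\Ind_I^G(V_0)\mapsto\Ind_{N_I(R)}^{N_G(R)}(V_0^R)$$
therefore give the first bijection. It does not increase dimensions because $|N_G(R):N_I(R)|\leq|G:I|$.

Let $(Q,S)$ be a $b$-weight and $R=Q\cap K$. Then $N_G(Q)\leq N_G(R)$ and $\br_Q(\br_R(b))=\br_Q(b)$. So $(Q/R,S)$ is a weight of $G_R$ belonging to the image of $\br_R(b)$, and the weights arising in this way are exactly those whose subgroup meets $K_R$ trivially. Now the block of any weight $(\bar Q,S)$ of $G_R$ has a defect group $\bar D$ with $Z(\bar D)\leq\bar Q\leq\bar D$, by \ref{void:weights}. Hence $\bar Q\cap K_R=1$ if and only if $\bar D\cap K_R=1$, that is, if and only if this block covers blocks of defect zero of $K_R$. This gives the second bijection.

By the second bijection and \ref{void:weights}, the defect groups of the blocks in $b^R$ are isomorphic to sections of $D\in\cD$. For $R\neq1$ we have $|G_R:Z(G_R)|<|G:Z(G)|$, so these blocks satisfy Conjecture \ref{conj}. Composing the bijections shows that $b$ does too, a contradiction.
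\end{proof}

\begin{lemma}\label{lem:large}
Let $b$ be a reduced block of $kG$ whose defect group $D$ has sectional rank at most $r$, where $p>\max\{71,r+3\}$. If no component of $G$ is of Lie type in characteristic $p$, then $b$ is controlled.
\end{lemma}

\begin{proof}
Let $K$ be the product of the components of $G$, and $c$ the block of $kK$ covered by $b$. Then $T=D\cap K$ is a defect group of $c$. It is the direct product of nontrivial defect groups $T_L$ of blocks of the components $L$. So there are at most $r<p$ components. As $C_G(K)=Z(G)$ and outer automorphism groups of simple groups are solvable, $G/K$ is $p$-solvable.

We claim that each $T_L$ is abelian. Since $p>71$ divides $|L|$, the group $L$ is not a cover of a sporadic group or of the Tits group, and it is not an exceptional cover. If $L/Z(L)$ is alternating, then $T_L$ is isomorphic to a Sylow $p$-subgroup of some $S_{pw}$ (see \cite{Cab88b} for the double covers). Here $w\leq r<p$, so $T_L$ is abelian. If $L$ is of exceptional Lie type, then $p$ does not divide the order of the Weyl group, and the Sylow $p$-subgroups of $L$ are abelian \cite[Theorem 4.10.2]{GLS}.

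Let $L$ be of classical type. Then $T_L$ is a quotient, by a cyclic central subgroup, of a defect group $\widehat T$ of a block of the corresponding simply connected group. For $p\geq7$, the defect groups of such a block are isomorphic to those of a unipotent block of a finite reductive group in the same characteristic \cite[Theorem 1.4]{Eng}. (The reductive group in that theorem may be disconnected, but its component group is a $p'$-group.) Defect groups of unipotent blocks are Sylow $p$-subgroups of the groups of rational points of connected reductive subgroups \cite[Theorem 4.4]{CE}. By the description of Sylow subgroups in \cite[Theorem 4.10.2]{GLS}, applied to the simple factors, such a Sylow subgroup either lies in a torus or has sectional rank at least $p-2$. But $\widehat T$ has sectional rank at most $r+1<p-2$. So $\widehat T$ is abelian, and the claim is proved.

Thus $T$ is abelian and strongly closed in $\cF$. It is therefore normal in $\cF$, and contained in every $\cF$-centric $\cF$-radical subgroup \cite[\S I.4]{AKO}. Let $e'$ be a block of $kC_K(T)$ covered by $e_T$. Then $(T,e')$ is a maximal $c$-Brauer pair, so $N_K(T,e')/C_K(T)$ is a $p'$-group. Hence $N_G(T,e')/C_K(T)$ is $p$-solvable. The Frattini argument gives $N_G(T,e_T)\leq C_G(T)N_G(T,e')$, so $\Aut_\cF(T)$ is $p$-solvable.

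Let $Q$ be $\cF$-centric and $\cF$-radical. The kernel of the natural map
$$\Aut_\cF(Q)\to\Aut_\cF(T)\times\Aut(Q/T)$$
is a $p$-group, and the image in the second factor is a section of $G/K$. So $\Out_\cF(Q)$ is $p$-solvable. It has no nontrivial normal $p$-subgroup, and hence acts faithfully on $Q/\Phi(Q)$. By Theorem B of Hall and Higman \cite{HH}, an element of order $p$ of such a linear group has minimal polynomial of degree at least $p-1$. Since $Q/\Phi(Q)$ has dimension at most $r<p-1$, the group $\Out_\cF(Q)$ is a $p'$-group. Then $N_D(Q)=Q$, so $Q=D$. By \ref{void:controlled}, $b$ is controlled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $\cD$ be the class of $p$-groups described in (i), or the one described in (ii). Both are closed under taking sections. Suppose that $(G,b)$ is a minimal counterexample. By Lemma \ref{lem:reduced}, $b$ is reduced and $D\in\cD$.

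In case (i), $b$ is controlled. This is clear if $D$ is abelian. If $p$ is odd and $D$ is metacyclic, it follows from Stancu's theorem \cite{Sta} that $D$ is normal in every saturated fusion system on $D$. As $D$ can be generated by two elements, Theorem \ref{theo:controlled}~(iii) gives a contradiction.

In case (ii), we have $J(r)\geq J(2)=60$. We also have $J(r)\geq r$, because $S_{r+1}$ has an irreducible complex representation of degree $r$. So $p>\max\{71,r+3\}$, and $b$ is controlled by Lemmas \ref{lem:defining} and \ref{lem:large}. The $p'$-group $E$ acts faithfully on $D/\Phi(D)$, and this representation lifts to characteristic zero. So $E$ embeds in $\GL_r(\mathbb{C})$, and has an abelian subgroup of index at most $J(r)\leq\lfloor p/2\rfloor$. Theorem \ref{theo:controlled}~(ii) gives a contradiction.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Alp} J. L. Alperin, Weights for finite groups, in: The Arcata Conference on Representations of Finite Groups, Proc. Sympos. Pure Math. 47, Part 1, Amer. Math. Soc., 1987.

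\bibitem{AKO} M. Aschbacher, R. Kessar, B. Oliver, Fusion Systems in Algebra and Topology, Cambridge University Press, 2011.

\bibitem{Ben} D. J. Benson, Representations and Cohomology I, Cambridge University Press, 1991.

\bibitem{Bil} E. Biland, Brauer-friendly modules and slash functors, J. Pure Appl. Algebra 218 (2014); arXiv:1307.3924.

\bibitem{BT} S. Bouc, J. Th\'evenaz, The primitive idempotents of the $p$-permutation ring, J. Algebra 323 (2010).

\bibitem{Bro} M. Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, Proc. Amer. Math. Soc. 93 (1985).

\bibitem{Cab88a} M. Cabanes, Brauer morphism between modular Hecke algebras, J. Algebra 115 (1988).

\bibitem{Cab88b} M. Cabanes, Local structure of the $p$-blocks of $\widetilde S_n$, Math. Z. 198 (1988).

\bibitem{Cab13} M. Cabanes, Two remarks on the reduction of Alperin's weight conjecture, Bull. London Math. Soc. 45 (2013); arXiv:1212.1917.

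\bibitem{CE} M. Cabanes, M. Enguehard, On unipotent blocks and their ordinary characters, Invent. Math. 117 (1994).

\bibitem{Col} M. J. Collins, On Jordan's theorem for complex linear groups, J. Group Theory 10 (2007).

\bibitem{Eng} M. Enguehard, Vers une d\'ecomposition de Jordan des blocs des groupes r\'eductifs finis, J. Algebra 319 (2008); revised English version, arXiv:1312.0106.

\bibitem{FP} Y. Fan, L. Puig, On blocks with nilpotent coefficient extensions, Algebr. Represent. Theory 1 (1998).

\bibitem{FT} W. Feit, J. G. Thompson, Groups which have a faithful representation of degree less than $(p-1)/2$, Pacific J. Math. 11 (1961).

\bibitem{G} E. Giannelli, McKay bijections and character degrees, preprint, 2025.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, The Classification of the Finite Simple Groups, Number 3, Amer. Math. Soc., 1998.

\bibitem{HH} P. Hall, G. Higman, On the $p$-length of $p$-soluble groups and reduction theorems for Burnside's problem, Proc. London Math. Soc. 6 (1956).

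\bibitem{HL} X. Huang, H. Li, Alperin weight bijections and dimensions of simple modules, arXiv:2611.05271.

\bibitem{HMN} N. N. Hung, J. M. Mart\'inez, G. Navarro, Sum of the squares of the $p'$-character degrees, arXiv:2505.21267.

\bibitem{Lin18} M. Linckelmann, The Block Theory of Finite Group Algebras I, II, Cambridge University Press, 2018.

\bibitem{Lin25} M. Linckelmann, On character degrees of cyclic and Klein four defect blocks, arXiv:2509.01394.

\bibitem{NT} G. Navarro, P. H. Tiep, A reduction theorem for the Alperin weight conjecture, Invent. Math. 184 (2011).

\bibitem{OAI} OpenAI, The Blockwise Alperin Weight Conjecture, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem{Puig86} L. Puig, Local extensions in endo-permutation modules split: a proof of Dade's theorem, in: S\'eminaire sur les groupes finis III, Publ. Math. Univ. Paris VII, 1986.

\bibitem{Smi} S. D. Smith, Irreducible modules and parabolic subgroups, J. Algebra 75 (1982).

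\bibitem{Spa} B. Sp\"ath, A reduction theorem for the blockwise Alperin weight conjecture, J. Group Theory 16 (2013).

\bibitem{Sta} R. Stancu, Control of fusion in fusion systems, J. Algebra Appl. 5 (2006).

\end{thebibliography}

\end{document}
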